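\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\cD}{\mathcal{D}}

\title{Kurtosis thresholds in the fourth moment theorem\\ for homogeneous sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nourdin, Peccati, Poly and Simone proved that homogeneous sums built from a law with zero skewness and kurtosis at least $3$ satisfy the fourth moment theorem, and they left the optimal threshold open. We show that a law with zero skewness satisfies the theorem at every order $q\geq2$ if and only if its kurtosis is at least $2$, and that the threshold at order $q$ lies between $1+15/(8q)$ and $1+2/q$. Whatever its skewness, a law with a finite fourth moment and at least three support points satisfies the theorem at all large orders, with a Berry--Esseen bound whose constant does not grow with the order. In free probability we find every threshold exactly: $3/2$ at order two, $6/5$ at order three, and $1$ at all higher orders.
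\end{abstract}

\section{Introduction}

Let $X$ be a centered random variable with unit variance and finite fourth moment, and let $\bs X=(X_i)_{i\geq1}$ consist of independent copies of $X$. We call a real polynomial
\[
u(x)=\sum_{S\subset\{1,\dots,N\},\ |S|=q}a_S\prod_{i\in S}x_i
\]
a \emph{$q$-form}, and we call $u(\bs X)$ a \emph{homogeneous sum} of order $q$. The \emph{influence} of the $i$th variable is $\Inf_i(u):=\sum_{S\ni i}a_S^2$. By a theorem of de Jong \cite{dJ}, homogeneous sums $u_n(\bs X)$ of a fixed order and unit variance are asymptotically standard normal under the following two conditions:
\begin{enumerate}[label=(\roman*)]
\item $\E[u_n(\bs X)^4]\to3$;
\item $\max_i\Inf_i(u_n)\to0$.
\end{enumerate}
We say that $X$ satisfies the \emph{fourth moment theorem at order $q$} if (i) alone implies asymptotic normality for every such sequence of order $q$. This is a property of the law of $X$, and three groups of results describe when it holds.
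\begin{enumerate}[label=(\Roman*)]
\item It holds at all orders for the normal law (Nualart and Peccati \cite{NP}), for Poisson laws \cite{PZ,DP,DVZ}, and for gamma laws (Azmoodeh, Campese and Poly \cite{ACP}; see also Koike \cite{K}). It fails for the Rademacher law \cite{DK}.
\item Nourdin, Peccati, Poly and Simone \cite{NPPS} proved that it holds at all orders $q\geq2$ if $\E[X^3]=0$ and $\E[X^4]\geq3$. They obtained a free analogue as well, with the semicircular value $2$ in place of $3$.
\item In the same paper they showed that, for laws with $\E[X^3]=0$, the validity of the theorem at order $q$ is governed by a threshold $r_q\leq3$ for $\E[X^4]$. They left its value open.
\end{enumerate}
To fix the definition, let $r_q$ be the infimum of all $r\geq1$ such that every $X$ with $\E[X^3]=0$ and $\E[X^4]\geq r$ satisfies the fourth moment theorem at order $q$. We know of no earlier improvement on the bound $r_q\leq3$.

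All the classical examples in (I) and (II) for which the theorem holds have kurtosis at least $3$. This suggests that the Gaussian value is the natural boundary. We show that it is not. In fact
\begin{equation}\label{aim}
r_2=2,\qquad 1+\frac{15}{8q}\leq r_q\leq1+\frac2q\quad(q\geq2).
\end{equation}
Thus the optimal threshold for the theorem in (II) is exactly $2$, and the requirement on the law weakens as the order grows. We also treat skewed laws, and we solve the free version of the problem at every order.

Our method comes from Koike's work \cite{K} on high-dimensional central limit theorems. Instead of comparing the variables with normal ones, he compares them with variables that have the same third moment and still carry a spectral calculus, namely gamma variables. We apply this idea with a second comparison law, the two-point law with the given third moment. It has the least possible fourth moment, so every correction term in the Lindeberg method is non-negative. The fourth cumulant of a two-point sum may be negative, but the spectral calculus shows that the deficit is at most of order $1/q$ times the first correction term. This gives the upper bound in \eqref{aim}. Koike's gamma comparison then handles the boundary case. The lower bound comes from a construction with octonions and a random rotation.

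Section \ref{sec:main} states the results. Section \ref{sec:lind} gives the Lindeberg expansion and Section \ref{sec:gamma} the spectral identity. Section \ref{sec:inf} combines them to bound influences by the fourth cumulant. Section \ref{sec:neg} constructs sums with negative fourth cumulant, and Section \ref{sec:free} treats free sums. The proofs are completed in Section \ref{sec:proof}.

\section*{Notation}

We write $[N]=\{1,\dots,N\}$. For a multilinear polynomial $u$ and $R\subset[N]$, we set $\partial_Ru=(\prod_{i\in R}\partial_i)u$. For a centered variable $F$, we set $\kappa_4(F)=\E[F^4]-3\E[F^2]^2$. The standard normal distribution function is $\Phi$. A random variable is called \emph{standardized} if it has mean zero, variance one and a finite fourth moment. For such a variable we put
\[
s(X):=\E[X^3],\qquad \delta(X):=\E[X^4]-1-s(X)^2=\E\big[(X^2-s(X)X-1)^2\big].
\]
Hence $\delta(X)\geq0$, with equality exactly when $X$ takes two values. For any sequence $\bs\xi$ of independent standardized variables, $\E[u(\bs\xi)^2]=\sum_Sa_S^2$ and $\E[\partial_iu(\bs\xi)^2]=\Inf_i(u)$. Our influences are $q\cdot q!$ times those of \cite{K}.

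\section{Main results}\label{sec:main}

The first theorem gives a sufficient condition and a nearly matching obstruction.

\begin{theorem}\label{thm:main}
Let $X$ be standardized and let $q\geq2$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that
\begin{equation}\label{cond}
\delta(X)\geq\min\left\{2,\ \frac{4+s(X)^2}{2q}\right\}.
\end{equation}
Then every $q$-form $u$ with $\E[u(\bs X)^2]=1$ satisfies $\kappa_4(u(\bs X))\geq0$ and
\begin{equation}\label{inf-bound}
\max_i\Inf_i(u)^2\leq q^q\sqrt{\kappa_4(u(\bs X))}.
\end{equation}
Moreover, $X$ satisfies the fourth moment theorem at order $q$.
\item Suppose that $\E[X^4]\leq1+\frac{15}{8q}$, or that $q=2$ and $\E[X^4]<2$. Then some homogeneous sum of order $q$ has variance $1$ and fourth moment $3$ but is not normal. In particular, the fourth moment theorem fails at order $q$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
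The relations \eqref{aim} hold. If $X$ is standardized and $\E[X^3]=0$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $X$ satisfies the fourth moment theorem at order $2$;
\item $X$ satisfies it at every order $q\geq2$;
\item $\E[X^4]\geq2$.
\end{enumerate}
Such an $X$ satisfies the theorem at all large orders if and only if it is not a Rademacher variable.
\end{corollary}

\begin{rmk}
(a) Theorem \ref{thm:main} often decides every order $q\geq2$. The uniform law has kurtosis $9/5$, so the fourth moment theorem fails for $q=2$ and holds for $q\geq3$. The arcsine law has kurtosis $3/2$, so it fails for $q=2,3$ and holds for $q\geq4$.

(b) If the support of $X$ has at least three points, then \eqref{cond} holds for all large $q$, whatever the skewness. If $X$ is infinitely divisible, the Schwarz inequality for the L\'evy measure gives $\delta(X)\geq2$, so \eqref{cond} holds for all $q$.

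(c) We do not determine $r_q$ exactly for $q\geq3$. For example, Proposition \ref{prop:neg} and Theorem \ref{thm:main}(a) give $1.649<r_3\leq5/3$. Condition \eqref{cond} is not claimed to be sharp for skewed laws, and it excludes all two-point laws.
\end{rmk}

Away from the boundary we have a quantitative statement, in which the variables need not be identically distributed.

\begin{theorem}\label{thm:BE}
Let $\bs X=(X_i)_{i=1}^N$ be independent standardized variables and let $q\geq1$. Suppose that
\begin{equation}\label{eps}
\varepsilon_i:=\delta(X_i)-\frac{4+s(X_i)^2}{2q}
\end{equation}
is positive for every $i$, and set $K:=\max_i(\E[X_i^4]+3)/\varepsilon_i$. Then every homogeneous sum $F=u(\bs X)$ of order $q$ with unit variance satisfies
\[
\sum_{i=1}^N\varepsilon_i\Inf_i(u)^2\leq q\,\kappa_4(F),\qquad
\sup_{x\in\mathbb R}|P(F\leq x)-\Phi(x)|\leq\frac52\sqrt{K\kappa_4(F)}.
\]
\end{theorem}

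For a fixed law with $\delta(X)>0$, we have $K\leq2(\E[X^4]+3)/\delta(X)$ once $q\geq(4+s(X)^2)/\delta(X)$. So the fourth moment theorem also holds along sequences whose order tends to infinity.

The next corollary shows that the laws in \eqref{cond} are universal in the sense of Nourdin, Peccati and Reinert \cite{NPR}. It also extends the high-dimensional fourth moment theorem of \cite{K} to these laws.

\begin{corollary}\label{cor:univ}
Let $q\geq2$ and let $X$ be standardized and satisfy \eqref{cond}. All homogeneous sums below have order $q$ and unit variance.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\E|X|^p<\infty$ for some $p>4$. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\E[u_n(\bs X)^4]\to3$;
\item $u_n(\bs X)$ converges in law to $\mathcal N(0,1)$;
\item $u_n(\bs Y)$ converges in law to $\mathcal N(0,1)$ for every sequence $\bs Y$ of independent centered variables with unit variance and $\sup_i\E|Y_i|^3<\infty$.
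\end{enumerate}
\item Suppose that $\E\exp(|X|^\alpha)<\infty$ for some $\alpha>0$. Let $\bs F_n=(u_{n,j}(\bs X))_{j=1}^{d_n}$ with $d_n\geq2$, and let $\bs Z_n$ be centered Gaussian with the same covariance. If $(\log d_n)^a\max_j\kappa_4(u_{n,j}(\bs X))\to0$ for every $a>0$, then
\[
\sup_{x\in\mathbb R^{d_n}}|P(\bs F_n\leq x)-P(\bs Z_n\leq x)|\to0.
\]
\end{enumerate}
\end{corollary}

\begin{rmk}
Universality also requires the kurtosis to exceed $1$ by an amount of order $1/q$. By Pinelis \cite{Pin}, there is a symmetric law for which $X_1\cdots X_q$ is exactly standard normal. This law has $\E[X^4]=3^{1/q}$, and it satisfies (ii) but not (iii) for $u_n(x)=x_1\cdots x_q$.
\end{rmk}

We turn to free probability. Let $Y_1,Y_2,\dots$ be freely independent copies of a self-adjoint element $Y$ of a tracial $W^*$-probability space $(\mathcal A,\varphi)$, with $\varphi(Y)=0$ and $\varphi(Y^2)=1$. As in \cite{NPPS}, a free homogeneous sum of order $q$ is
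\begin{equation}\label{free-sum}
F=\sum_{i_1,\dots,i_q=1}^Nf(i_1,\dots,i_q)Y_{i_1}\cdots Y_{i_q},
\end{equation}
where the real kernel $f$ is symmetric, vanishes when two indices agree, and has $\ell_2$-norm one. The \emph{free fourth moment theorem at order $q$} asserts that $\varphi(F_n^4)\to2$ forces such sums $F_n$ to converge in moments to the standard semicircular law.

\begin{theorem}\label{thm:free}
Set $\rho_2=3/2$, $\rho_3=6/5$ and $\rho_q=1$ for $q\geq4$. The free fourth moment theorem at order $q\geq2$ holds if $\varphi(Y^4)>\rho_q$ and fails if $\varphi(Y^4)<\rho_q$.
\end{theorem}

Since $\varphi(Y^4)\geq1$, the second statement has content only for $q=2,3$. We make no claim when $\varphi(Y^4)=\rho_q$.

\subsection{Comparison to existing results}

\paragraph{Nourdin, Peccati, Poly and Simone.}
The proof of (II) in \cite{NPPS} expands the fourth moment around the normal law in powers of $\E[X^4]-3$. Below kurtosis $3$ the terms alternate in sign, and positivity is lost. Expanding around the two-point law keeps all the terms non-negative. The branch $\delta(X)\geq2$ of \eqref{cond} is only their argument with the Poisson law as base point. The substance of Theorem \ref{thm:main}(a) lies in the other branch.

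\paragraph{Koike.}
Theorem 2.2 of \cite{K} covers the laws in (II), Poisson laws and gamma laws. All of them have $\delta(X)\geq2$. The gamma laws lie on the curve $\E[X^4]=3+\frac32s(X)^2$, which is the curve $\varepsilon_i=0$ in \eqref{eps} for $q=1$. At order $q$, the distance that we require from the two-point laws is $1/q$ times the distance of the gamma laws.

\paragraph{Quantitative de Jong theorems.}
The bounds in \cite{DK,Z,D1,D2} contain a maximal influence in addition to the fourth cumulant. That term cannot be dropped in their generality, which includes Rademacher sums. Theorem \ref{thm:BE} removes it under a condition on the individual moments.

\section{The Lindeberg method with three matching moments}\label{sec:lind}

For polynomials of degree at most four in each variable, Lindeberg's replacement yields an exact formula. The case of a Gaussian base point is in \cite{NPPS}.

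\begin{lemma}\label{lem:lind}
Let $\bs\xi$ and $\bs\zeta$ be two sequences of $N$ independent standardized variables with $\E[\xi_i^3]=\E[\zeta_i^3]$ for all $i$. Set $\eta_i=\E[\xi_i^4]-\E[\zeta_i^4]$. Then, for multilinear polynomials $u$ and $v$,
\[
\E[u(\bs\xi)^2v(\bs\xi)^2]=\sum_{R\subset[N]}\Big(\prod_{i\in R}\eta_i\Big)\E\big[\partial_Ru(\bs\zeta)^2\,\partial_Rv(\bs\zeta)^2\big].
\]
\end{lemma}

\begin{proof}
If $p$ is a polynomial of degree at most four in one variable, then $\E p(\xi_i)$ equals $\E p(\zeta_i)$ plus $\eta_i$ times the coefficient of $x^4$ in $p$. Apply this to each variable of $u^2v^2$ in turn. The coefficient of $\prod_{i\in R}x_i^4$ in $u^2v^2$, as a polynomial in the other variables, is $(\partial_Ru)^2(\partial_Rv)^2$.
\end{proof}

Given $s\in\mathbb R$, we use three standardized laws with third moment $s$.
\begin{itemize}
\item The centered law on the two roots of $x^2=sx+1$. Its fourth moment is $1+s^2$.
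\item The standardized Poisson law with intensity $s^{-2}$, multiplied by the sign of $s$. Its fourth moment is $3+s^2$.
\item The standardized gamma law with shape $4s^{-2}$, multiplied by the sign of $s$. Its fourth moment is $3+\frac32s^2$.
\end{itemize}
For $s=0$ the last two are understood to be $\mathcal N(0,1)$. We need the following known facts about them.

\begin{lemma}\label{lem:known}
\begin{enumerate}[label=(\alph*)]
\item \textup{(\cite[Lemma 5.8]{K})} If $\bs G$ is an i.i.d.\ sequence with one of these gamma laws, and $u,v$ are forms of positive, possibly different, orders, then
\[
\Cov[u(\bs G)^2,v(\bs G)^2]\geq2\E[u(\bs G)v(\bs G)]^2.
\]
\item \textup{(\cite{DVZ}; see \cite[Lemma 7.2]{K})} If $\bs P$ is an i.i.d.\ sequence with one of these Poisson laws and $u$ is a form of order at least two, then $\kappa_4(u(\bs P))\geq\max_i\Inf_i(u)^2$.
\end{enumerate}
\end{lemma}

\section{$\Gamma$-calculus on a product space}\label{sec:gamma}

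Let $\bs\xi=(\xi_i)_{i=1}^N$ be independent standardized variables. For a function $H$ of $\bs\xi$, let $\E_iH$ be its average over $\xi_i$, and let $H^{(i)}$ be obtained by replacing $\xi_i$ with an independent copy $\xi_i'$. Define $\cN H=\sum_i(H-\E_iH)$. If $H=\sum_SH_S$ is the Hoeffding decomposition and $J_kH=\sum_{|S|=k}H_S$, then $\cN H=\sum_kkJ_kH$. By exchangeability,
\begin{equation}\label{ibp}
\E[G\,\cN H]=\frac12\sum_{i=1}^N\E\big[(G-G^{(i)})(H-H^{(i)})\big]
\end{equation}
whenever $G$ and $H$ lie in conjugate $L^p$ spaces.

Let $F=u(\bs\xi)$ have order $q$. Then $\cN F=qF$. Since $F^2$ is a sum of functions of at most $2q$ variables, $J_k(F^2)=0$ for $k>2q$. Define the non-negative quantities
\begin{align*}
\cD(u;\bs\xi)&:=\sum_{k=1}^{2q}(2q-k)\E[J_k(F^2)^2],\\
\Lambda(u;\bs\xi)&:=\sum_{i=1}^N\E[(F-F^{(i)})^4]=2\sum_{i=1}^N(\E[\xi_i^4]+3)\E[\partial_iu(\bs\xi)^4].
\end{align*}
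The next identity belongs to the spectral approach of \cite{L,ACP}. Versions for discrete structures appear in \cite{DP,DK,Z}. We give the proof because the exact constants matter here.

\begin{lemma}\label{lem:spec}
We have $q\,\kappa_4(F)=\frac32\cD(u;\bs\xi)-\frac14\Lambda(u;\bs\xi)$.
\end{lemma}

\begin{proof}
We have $(a-b)(a^3-b^3)=\frac34(a^2-b^2)^2+\frac14(a-b)^4$. Hence \eqref{ibp} gives
\[
q\E[F^4]=\E[F^3\,\cN F]=\frac34\E[F^2\,\cN(F^2)]+\frac18\Lambda.
\]
Moreover, $\E[F^2\,\cN(F^2)]=2q(\E[F^4]-\E[F^2]^2)-\cD$. Substitute and rearrange.
\end{proof}

The same quantities control the normal approximation. The exchangeable pair argument below is close to that of D\"obler \cite{D1}.

\begin{proposition}\label{prop:stein}
If $\E[F^2]=1$ and $\Lambda=\Lambda(u;\bs\xi)$, then
\[
\sup_x|P(F\leq x)-\Phi(x)|\leq\sqrt{\frac{\kappa_4(F)}3+\frac{\Lambda}{12q}}+\sqrt{\frac{4\Lambda}{3q}}.
\]
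\end{proposition}

\begin{proof}
We use the following theorem of Shao and Zhang \cite{SZ}. If $(F,F')$ is exchangeable and $\Delta=F-F'$ satisfies $\E[\Delta\mid F]=\lambda F$ with $\lambda\in(0,1)$, then
\[
\sup_x|P(F\leq x)-\Phi(x)|\leq\E\Big|1-\frac1{2\lambda}\E[\Delta^2\mid F]\Big|+\frac1\lambda\E\big|\E[\Delta|\Delta|\mid F]\big|.
\]
After adding unused variables we may assume $N>q$. Take $F'=F^{(I)}$ with $I$ independent and uniform on $[N]$, so that $\lambda=q/N$. Write $\Delta_i=F-F^{(i)}$. By Jensen's inequality the right side is at most $q^{-1}(\E|\Gamma-q|+\E|T|)$, where
\[
\Gamma=\frac12\sum_i\E[\Delta_i^2\mid\bs\xi],\qquad T=\sum_iT_i,\qquad T_i=\E[\Delta_i|\Delta_i|\mid\bs\xi].
\]

First, $\Gamma=F\,\cN F-\frac12\cN(F^2)=\frac12\sum_{k=0}^{2q}(2q-k)J_k(F^2)$. Thus $\E\Gamma=q$, and Lemma \ref{lem:spec} gives
\[
\Var[\Gamma]\leq\frac q2\cD=\frac q3\Big(q\kappa_4(F)+\frac\Lambda4\Big).
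\]

Next, put $V_i=\partial_iu(\bs\xi)$ and $h_i=V_i|V_i|$. Then $T_i=g_ih_i$, where $g_i=\E[(\xi_i-\xi_i')|\xi_i-\xi_i'|\mid\xi_i]$ is centered and $\E[g_i^2]\leq2(\E[\xi_i^4]+3)$. Since $h_i$ does not depend on $\xi_i$, we have $(T_i)_S=0$ unless $i\in S$. The Schwarz inequality therefore yields
\[
\E[T^2]=\sum_S\E\Big[\Big(\sum_{i\in S}(T_i)_S\Big)^2\Big]\leq\sum_i\sum_S|S|\E[(T_i)_S^2]=\sum_i\E[g_i^2]\big(\E[h_i^2]+\E[h_i\,\cN h_i]\big).
\]
For real $a,b$ we have $(a|a|-b|b|)^2=(\int_b^a2|t|\,dt)^2\leq\frac43(a-b)(a^3-b^3)$. So \eqref{ibp} gives
\[
\E[h_i\,\cN h_i]\leq\frac43\E[V_i^3\,\cN V_i]=\frac43(q-1)\E[V_i^4].
\]
Hence $\E[T^2]\leq\frac43q\Lambda$, and the result follows.
\end{proof}

\section{Bounding influences by the fourth cumulant}\label{sec:inf}

Let $\bs X=(X_i)_{i=1}^N$ be independent standardized variables. Let $\bs B=(B_i)_{i=1}^N$ be independent two-point variables from Section \ref{sec:lind} with $\E[B_i^3]=s(X_i)$. For a $q$-form $u$ and $R\subset[N]$, set
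\[
\delta_R:=\prod_{i\in R}\delta(X_i),\qquad c_R:=\E[\partial_Ru(\bs B)^4].
\]
These numbers are non-negative, and $c_R=0$ for $|R|>q$. Since $\E[X_i^4]-\E[B_i^4]=\delta(X_i)$, Lemma \ref{lem:lind} gives
\begin{equation}\label{expand}
\E[u(\bs X)^4]=\sum_{R\subset[N]}\delta_Rc_R.
\end{equation}
The following identity is the core of the paper.

\begin{proposition}\label{prop:key}
With $\varepsilon_i$ defined by \eqref{eps},
\begin{equation}\label{key}
\kappa_4(u(\bs X))=\frac3{2q}\cD(u;\bs B)+\sum_{i=1}^N\varepsilon_ic_{\{i\}}+\sum_{|R|\geq2}\delta_Rc_R.
\end{equation}
If all $\varepsilon_i\geq0$, then every term on the right is non-negative and
\begin{equation}\label{key2}
\sum_{i=1}^N\varepsilon_i\E[\partial_iu(\bs X)^4]\leq q\,\kappa_4(u(\bs X)).
\end{equation}
\end{proposition}

\begin{proof}
The sums $u(\bs X)$ and $u(\bs B)$ have the same variance. So \eqref{expand} gives
\[
\kappa_4(u(\bs X))=\kappa_4(u(\bs B))+\sum_{R\neq\emptyset}\delta_Rc_R.
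\]
Since $\E[B_i^4]+3=4+s(X_i)^2$, Lemma \ref{lem:spec} gives
\[
\kappa_4(u(\bs B))=\frac3{2q}\cD(u;\bs B)-\sum_i\frac{4+s(X_i)^2}{2q}c_{\{i\}}.
\]
Together these prove \eqref{key}.

Applying \eqref{expand} to $\partial_iu$, we get $\E[\partial_iu(\bs X)^4]=\sum_{R\ni i}\delta_{R\setminus\{i\}}c_R$. As $\varepsilon_i\leq\delta(X_i)$, the left side of \eqref{key2} is at most
\[
\sum_i\varepsilon_ic_{\{i\}}+\sum_{|R|\geq2}|R|\,\delta_Rc_R.
\]
By \eqref{key}, this is at most $q\,\kappa_4(u(\bs X))$.
\end{proof}

When $\varepsilon_i=0$, inequality \eqref{key2} says nothing about influences. The other two terms in \eqref{key} remain small, however, and a comparison with gamma variables recovers the information.

\begin{proposition}\label{prop:bdry}
Let $\bs X$ consist of independent copies of a standardized variable $X$. Let $q\geq2$ and suppose that $\delta(X)\geq(4+s(X)^2)/(2q)$. Then \eqref{inf-bound} holds for every $q$-form $u$ with $\E[u(\bs X)^2]=1$.
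\end{proposition}

\begin{proof}
Write $\delta=\delta(X)$, $s=s(X)$ and $\kappa=\kappa_4(u(\bs X))\geq0$. Influences are at most one, so we may assume $\kappa\leq1$. By \eqref{expand} and \eqref{key},
\begin{equation}\label{three}
\sum_R\delta^{|R|}c_R\leq4,\qquad \cD(u;\bs B)\leq\frac{2q}3\kappa,\qquad\sum_{|R|\geq2}\delta^{|R|}c_R\leq\kappa.
\end{equation}
Fix $i$ and write $u=w+x_iv$, where $v=\partial_iu$ and neither $v$ nor $w$ depends on $x_i$. Here $v$ is a form of order $q-1\geq1$ and $w$ is a $q$-form. We estimate the covariance of $u^2$ and $v^2$ under two laws.

Let $\bs G$ be i.i.d.\ gamma variables with third moment $s$. Integrating out $G_i$ and using Lemma \ref{lem:known}(a) twice, we obtain
\begin{equation}\label{covG}
\Cov[u(\bs G)^2,v(\bs G)^2]=\Cov[w(\bs G)^2,v(\bs G)^2]+\Var[v(\bs G)^2]\geq2\Inf_i(u)^2.
\end{equation}

Under the two-point law, $v(\bs B)^2$ has no Hoeffding component of order greater than $2q-2$. The Schwarz inequality and \eqref{three} give
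\begin{equation}\label{covB}
\Cov[u(\bs B)^2,v(\bs B)^2]\leq\sqrt{\cD(u;\bs B)\,c_{\{i\}}}\leq2\sqrt{\frac{2q}3}\sqrt{\frac\kappa\delta}.
\end{equation}

To compare the two covariances, note that $\eta:=\E[G_1^4]-\E[B_1^4]=2+s^2/2\leq q\delta$. Also, $\partial_Rv$ vanishes if $i\in R$ or $|R|\geq q$, and otherwise it equals $\partial_{R\cup\{i\}}u$. By Lemma \ref{lem:lind} and the Schwarz inequality, the covariance in \eqref{covG} exceeds that in \eqref{covB} by at most
\[
\sum_{\substack{R\not\ni i\\1\leq|R|\leq q-1}}\eta^{|R|}\sqrt{c_Rc_{R\cup\{i\}}}
\leq q^{q-1}\Big(\sum_R\delta^{|R|}c_R\Big)^{1/2}\Big(\frac1\delta\sum_{|R|\geq2}\delta^{|R|}c_R\Big)^{1/2}\leq2q^{q-1}\sqrt{\frac\kappa\delta}.
\]
Finally, $\delta\geq2/q$ and $\sqrt{2q/3}\leq q^{q-1}$. Therefore
\[
\Inf_i(u)^2\leq2q^{q-1}\sqrt{q\kappa/2}\leq q^q\sqrt\kappa.\qedhere
\]
\end{proof}

\section{Homogeneous sums with negative fourth cumulant}\label{sec:neg}

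A coordinate of a uniform point on a sphere has kurtosis slightly below $3$. To exploit this, we need isotropic vectors of homogeneous sums whose length fluctuates very little. These are supplied by the octonion product, a bilinear product on $\mathbb R^8$ with $|xy|=|x|\,|y|$.

\begin{proposition}\label{prop:neg}
Let $X$ be standardized, let $q\geq2$, and set $A=1+(\E[X^4]-1)/8$. If
\begin{equation}\label{oct}
A^{\lfloor q/2\rfloor}+A^{\lceil q/2\rceil}<\frac94,
\end{equation}
then some homogeneous sum of order $q$ has variance $1$ and fourth moment $3$ but is not normal.
\end{proposition}

\begin{proof}
Let $x_1,x_2,\dots$ be independent vectors in $\mathbb R^8$ whose coordinates are independent copies of $X/\sqrt8$. Then $\E|x_j|^2=1$ and $\E|x_j|^4=A$. For $a\geq1$, put
\[
y=(\cdots((x_1x_2)x_3)\cdots)x_a.
\]
Each coordinate of $y$ is a homogeneous sum of order $a$, and $\E|y|^2=1$, $\E|y|^4=A^a$. For fixed $z$, the map $x\mapsto zx$ is $|z|$ times an orthogonal map. By induction on $a$, the covariance matrix of $y$ is therefore $I_8/8$.

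Let $n=8M$, and let $W\in\mathbb R^n$ be the concatenation of $M$ independent copies of $\sqrt8\,y$ with $a=\lfloor q/2\rfloor$. Define $W'$ in the same way from new variables, with $a=\lceil q/2\rceil$. Both vectors have identity covariance, and
\[
\E|W|^4=n^2(1+t/n),\qquad \E|W'|^4=n^2(1+t'/n),
\]
where $t=8(A^{\lfloor q/2\rfloor}-1)$ and $t'=8(A^{\lceil q/2\rceil}-1)$. Condition \eqref{oct} says that $t+t'<2$.

For every orthogonal matrix $O$, the variable $F_O=n^{-1/2}\langle W,OW'\rangle$ is a homogeneous sum of order $q$ with unit variance. Under Haar measure, the average of $\langle z,Oz'\rangle^4$ is $3|z|^4|z'|^4/(n(n+2))$. Consequently,
\[
\int\E[F_O^4]\,dO=3\,\frac{(1+t/n)(1+t'/n)}{1+2/n},
\]
which is less than $3$ for large $n$. Hence some $F^-=F_O$ has $\kappa_4(F^-)<0$.

Using new variables again, let $F^+$ be the product of $q$ independent sums of the form $L^{-1/2}(X_1+\dots+X_L)$. Its fourth moment tends to $3^q$ as $L\to\infty$, so we may fix $L$ with $\kappa_4(F^+)>0$. Choose $\alpha,\beta>0$ with
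\[
\alpha^2+\beta^2=1,\qquad \alpha^4\kappa_4(F^-)+\beta^4\kappa_4(F^+)=0.
\]
Then $\alpha F^-+\beta F^+$ has variance $1$ and fourth moment $3$. If it were normal, Cram\'er's decomposition theorem would make $F^-$ normal, contrary to $\kappa_4(F^-)<0$.
\end{proof}

\section{Free homogeneous sums}\label{sec:free}

Let $F$ be as in \eqref{free-sum}, and write $f_i=f(i,\cdot)$. For a symmetric kernel $g$, let
\[
(g\star_rg)(a,b)=\sum_{k\in[N]^r}g(a,k)g(b,k)
\]
be its contraction of order $r$. With $\|\cdot\|$ denoting the $\ell_2$-norm, set
\[
C_r:=\|f\star_rf\|^2\quad(0\leq r\leq q-1),\qquad D_r:=\sum_{i=1}^N\|f_i\star_{r-1}f_i\|^2\quad(1\leq r\leq q).
\]
The matrices $MM^\top$ and $M^\top M$ have the same Hilbert--Schmidt norm. Hence $C_r=C_{q-r}$ for $1\leq r\leq q-1$, and $D_r=D_{q+1-r}$ for $1\leq r\leq q$.

In the free setting the expansion in the fourth moment stops after the linear term, and the third moment plays no role. A formula of this kind underlies the free theorem of \cite{NPPS}.

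\begin{lemma}\label{lem:free1}
We have $\displaystyle\varphi(F^4)-2=\sum_{r=1}^{q-1}C_r+(\varphi(Y^4)-2)\sum_{r=1}^qD_r$.
\end{lemma}

\begin{proof}
Write $F^2=FF^*$. In each product of two words, substitute $Y_i^2=1+(Y_i^2-1)$ at the junction for as long as the two indices there agree. This expresses $F^2$ as $1$ plus a linear combination of words of two types:
\begin{itemize}
\item For $0\leq r\leq q-1$, the words $Y_{a_1}\cdots Y_{a_{q-r}}Y_{b_{q-r}}\cdots Y_{b_1}$ with $a_{q-r}\neq b_{q-r}$. The coefficient is $(f\star_rf)(a,b)$.
\item For $1\leq r\leq q$, the words $Y_{a_1}\cdots Y_{a_{q-r}}(Y_i^2-1)Y_{b_{q-r}}\cdots Y_{b_1}$. The coefficient is $(f_i\star_{r-1}f_i)(a,b)$.
\end{itemize}
In every word with a non-zero coefficient, the factors are centered and adjacent indices are distinct. Different words have different index sequences. By freeness they are centered and mutually orthogonal, with squared norm $1$ for the first type and $\varphi(Y^4)-1$ for the second.

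The entries of $f\star_rf$ with $a_{q-r}=b_{q-r}$ contribute exactly $D_{r+1}$ to $C_r$. Hence
\[
\varphi(F^4)=1+\sum_{r=0}^{q-1}(C_r-D_{r+1})+(\varphi(Y^4)-1)\sum_{r=1}^qD_r.
\]
It remains to note that $C_0=1$.
\end{proof}

\begin{lemma}\label{lem:free2}
Set $\gamma_2=2$, $\gamma_3=5/4$ and $\gamma_q=1$ for $q\geq4$. Then
\[
\sum_{r=1}^qD_r\leq\gamma_q\sum_{r=1}^{q-1}C_r.
\]
For $q=2,3$, equality holds when $f$ is constant on the permutations of $(1,\dots,q)$ and zero elsewhere.
\end{lemma}

\begin{proof}
Let $1\leq r\leq q-1$, and put $v_k=f(\cdot,k)$ for $k\in[N]^r$. Then
\[
C_r=\sum_{k,l}\langle v_k,v_l\rangle^2,\qquad D_r=\sum_{k,l:\,k_1=l_1}\langle v_k,v_l\rangle^2.
\]
The vector $v_k$ vanishes unless the entries of $k$ are distinct, and it depends only on the set of entries. Among the pairs of orderings of two $r$-element sets $S$ and $S'$, the proportion with the same first entry is $|S\cap S'|/r^2\leq1/r$. Thus $D_r\leq C_r/r$. For the kernel in the statement, $\langle v_k,v_l\rangle=0$ unless the two sets agree, so $D_r=C_r/r$.

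For $q=2$ we get $D_1+D_2=2D_1\leq2C_1$. For $q=3$, where $C_1=C_2$, we get
\[
D_1+D_2+D_3=2D_1+D_2\leq\frac52C_1=\frac54(C_1+C_2).
\]
For $q\geq4$, add the inequalities
\[
D_1+D_q\leq C_1+C_{q-1},\qquad D_{q-1}=D_2\leq\frac{C_2}2,\qquad D_r\leq\frac{C_r}2\quad(2\leq r\leq q-2).\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

(a) If $\delta(X)\geq(4+s(X)^2)/(2q)$, then Propositions \ref{prop:key} and \ref{prop:bdry} give $\kappa_4(u(\bs X))\geq0$ and \eqref{inf-bound}.

If instead $\delta(X)\geq2$, let $\bs P$ be i.i.d.\ Poisson variables from Section \ref{sec:lind} with third moment $s(X)$. Then $\E[X^4]\geq\E[P_1^4]$, so Lemmas \ref{lem:lind} and \ref{lem:known}(b) give
\[
\kappa_4(u(\bs X))\geq\kappa_4(u(\bs P))\geq\max_i\Inf_i(u)^2.
\]
This implies \eqref{inf-bound}, because influences are at most one.

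In both cases, $\E[u_n(\bs X)^4]\to3$ forces $\max_i\Inf_i(u_n)\to0$, and de Jong's theorem applies.

(b) It suffices to check \eqref{oct}. For $q=2$ it reads $\E[X^4]<2$. For $q=3$ we have $A\leq69/64$, so $A+A^2<2.241$. For $q\geq4$ we have $A\leq\exp(15/(64q))$ and $(\lceil q/2\rceil-\lfloor q/2\rfloor)/q\leq1/5$. Hence
\[
A^{\lfloor q/2\rfloor}+A^{\lceil q/2\rceil}\leq2e^{15/128}\cosh(3/128)<2.2493<\frac94.
\]

For the corollary, note that when $s(X)=0$ condition \eqref{cond} is $\E[X^4]\geq1+2/q$. Every number in $[1,\infty)$ is the fourth moment of a symmetric standardized law, and the value $1$ belongs only to the Rademacher law. All the assertions now follow from (a) and (b).\qed

\subsection{Proof of Theorem \ref{thm:BE}}

The first inequality follows from \eqref{key2}, since $\E[\partial_iu(\bs X)^4]\geq\Inf_i(u)^2$. The same inequality \eqref{key2} gives $\Lambda(u;\bs X)\leq2Kq\,\kappa_4(F)$. As $K\geq1$, Proposition \ref{prop:stein} bounds the Kolmogorov distance by
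\[
\left(\sqrt{\frac13+\frac K6}+\sqrt{\frac{8K}3}\right)\sqrt{\kappa_4(F)}\leq\frac52\sqrt{K\kappa_4(F)}.
\]
This proves the theorem.\qed

\subsection{Proof of Corollary \ref{cor:univ}}

(a) Under (i), Theorem \ref{thm:main}(a) gives both (ii) and $\max_i\Inf_i(u_n)\to0$. By the invariance principle \cite{MOO}, if the maximal influence tends to zero and the third absolute moments are bounded, then the Kolmogorov distance from $u_n(\bs Y)$ to the same form in standard normal variables tends to zero. Applying this to $\bs X$ and to $\bs Y$ gives (iii).

Clearly (iii) implies (ii). Finally, hypercontractivity \cite{MOO,NPR} gives $\sup_n\E|u_n(\bs X)|^p<\infty$. So $u_n(\bs X)^4$ is uniformly integrable, and (ii) implies (i).

(b) By \cite[Corollary 2.2]{K}, the conclusion holds if both $\max_j|\kappa_4(u_{n,j}(\bs X))|$ and $\max_{i,j}\Inf_i(u_{n,j})$ tend to zero after multiplication by any power of $\log d_n$. The first condition is assumed, and the second follows from it by \eqref{inf-bound}.\qed

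\subsection{Proof of Theorem \ref{thm:free}}

We use two known results for sequences of kernels of a fixed order $q\geq2$.
\begin{itemize}
\item For semicircular $Y$, the sums \eqref{free-sum} converge in moments to the standard semicircular law if $C_r\to0$ for $1\leq r\leq q-1$ (Kemp, Nourdin, Peccati and Speicher \cite{KNPS}).
\item If $\max_i\|f_i\|\to0$, then replacing $Y$ by a standard semicircular element changes each moment of \eqref{free-sum} by $o(1)$ (Deya and Nourdin \cite{DN}).
\end{itemize}
Observe that $\rho_q=2-1/\gamma_q$.

Suppose that $\varphi(Y^4)>\rho_q$. Lemmas \ref{lem:free1} and \ref{lem:free2} give
\[
\varphi(F^4)-2\geq\big(1-\gamma_q\max\{2-\varphi(Y^4),0\}\big)\sum_{r=1}^{q-1}C_r,
\]
and the first factor on the right is positive. Thus $\varphi(F_n^4)\to2$ forces $C_r\to0$ for $1\leq r\leq q-1$. Also $\max_i\|f_i\|^4\leq D_1\leq C_1\to0$. The two results above yield the semicircular limit.

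Now suppose that $q\in\{2,3\}$ and $\varphi(Y^4)<\rho_q$. Write $\chi_k$ for the $k$th free cumulant, so that $\chi_4(F)=\varphi(F^4)-2$. The extremal kernel of Lemma \ref{lem:free2} gives a sum $F^-$ with $\chi_4(F^-)<0$.

Let $H_n$ be the sum whose kernel is a positive constant on the $q$-tuples of distinct elements of $[n]$. This kernel differs by $o(1)$ in $\ell_2$ from the $q$th tensor power of a unit vector, and its influences tend to zero. By \cite{DN} and the continuity of moments of Wigner integrals in the kernel \cite{KNPS}, $H_n$ converges in moments to
\[
H=S^2-1\quad(q=2),\qquad H=S^3-2S\quad(q=3),
\]
where $S$ is standard semicircular. The pair $(\chi_4(H),\chi_6(H))$ equals $(1,1)$ in the first case and $(2,17)$ in the second.

Choose $b>0$ with $\chi_4(F^-)+b^4\chi_4(H)=0$. For $L\in\{1,2\}$, consider
\[
F^-+bL^{-1/4}\big(H_n^{(1)}+\dots+H_n^{(L)}\big),
\]
where all the summands use disjoint variables and the $H_n^{(l)}$ are copies of $H_n$. Free cumulants are additive. So the fourth free cumulant tends to zero, and the sixth tends to
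\[
\chi_6(F^-)+b^6L^{-1/2}\chi_6(H).
\]
This limit is non-zero for at least one of the two values of $L$. For that value, normalization gives free homogeneous sums of order $q$ whose fourth moments tend to $2$ and whose limit is not semicircular.\qed

\end{document}
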